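\documentclass[reqno]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thms}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}

\numberwithin{equation}{section}
\newcommand{\dom}{\operatorname{dom}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\kappa}{\varkappa}
\renewcommand{\phi}{\varphi}
\newcommand{\Real}{\mathbb R}
\newcommand{\Comp}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\cI}{\mathcal I}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\fpr}[1]{{#1}^{(-1)}}
\newcommand{\spr}[1]{{#1}^{(-2)}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Singular rank-two perturbations: a short proof]
{A short proof of resolvent convergence for Schr\"odinger operators with singular rank-two perturbations}
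\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 34L40, 34B09; Secondary 81Q10}

\begin{abstract}
Golovaty classified the point interactions that arise as limits of one-dimensional Schr\"odinger operators with a shrinking rank-two perturbation and a $\delta$-like potential. We prove his convergence theorem, with the rate $\eps^{1/2}$, by one argument for all cases. It consists of an a priori estimate for a Fredholm operator and a Wronskian identity, and no approximate solution is constructed. The original statement needs two corrections, and we show by counterexamples that both are necessary. An additive constant in one half-bound state has to be changed. In two degenerate subcases the resolvents converge strongly but not in norm; there the estimate holds after a rank-one term is subtracted.
\end{abstract}

\keywords{1d Schr\"odinger operator, point interaction, finite rank perturbation, half-bound state, norm resolvent convergence}
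\maketitle

\section{Introduction}

A point interaction replaces a short-range force by boundary conditions at one point, and so leads to a model whose spectral and scattering data can be computed; see the monographs \cite{AGHH, AK}. To justify such a model, one shows that it is a limit of regular Hamiltonians. For perturbations more singular than the $\delta$-function, the limit depends on the profile of the regularization. For $\delta'$-like potentials it is determined by the bounded zero-energy solutions, or half-bound states, of the unscaled operator \cite{GH, G12}. The same holds on star graphs \cite{EM, G22} and on graphs with a small core \cite{C}.

Golovaty \cite{G} studied a nonlocal problem of this kind, in which a rank-two perturbation and a $\delta$-like potential are supported on an interval of length $O(\eps)$; a special case appeared in \cite{G18}. His main theorem lists six types of limit operators and asserts norm resolvent convergence with the rate $\eps^{1/2}$. The proof builds a three-term inner approximation to the solution of the resolvent equation. Its terms solve degenerate boundary value problems, which are normalized differently from case to case. A further corrector removes the jumps of the approximation, and then the remainder is estimated. We know of no other proof. The later paper \cite{G19} uses one case of the theorem, which is not affected by the corrections below.

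In this paper we work with the exact solution. The trivial bound $|\Im\zeta|^{-1}$ for the resolvent shows that the rescaled solution is annihilated, up to $O(\eps^{1/2})$, by a fixed Fredholm operator. It therefore lies within $O(\eps^{1/2})$ of the kernel of this operator, and the kernel encodes the limit boundary conditions. A Wronskian identity then gives the resolvent estimate. The six cases appear only when one unknown is eliminated from at most three linear equations. The argument also shows that the statement in \cite{G} is incorrect in two places. We prove it with these two corrections, under the same hypotheses and with the same rate.

Several ingredients come from earlier work. The list of limits and the use of half-bound states are due to Golovaty. Our conditions \eqref{Coupling} are the matching and solvability conditions of his formal expansion \cite[Section~5.1]{G}, written without choosing a basis. For graphs with shrinking edges, Berkolaiko, Latushkin and Sukhtaiev \cite{BLS} also define the limit by eliminating inner variables. Their non-resonance condition is the analogue of our condition $\cN_0=\{0\}$, and the localized states that appear when it fails are studied in \cite{BBK, BC}. Writing a difference of resolvents as a boundary form is a standard device of extension theory (see, e.g., \cite{LS}), close to the Aubin--Nitsche duality argument. No result of these papers is used in the proofs.

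\section{Setting, Main Results and Discussion}

We write $\la u,v\ra=\int_\Real\bar u v\,dx$ whenever the integral exists, $\|\cdot\|$ for the norm in $L_2(\Real)$, and $u^\eps(x)=u(x/\eps)$. The following assumptions hold throughout. The potential $V$ is real, measurable, locally bounded and bounded below. The functions $f,g\in L_2(\Real)$ are complex-valued and linearly independent, $q\in L_1(\Real)$ is real, and all three have compact support. The operator
\[
 H_\eps=-\frac{d^2}{dx^2}+V+\eps^{-3}\big(\la g^\eps,\cdot\,\ra f^\eps+\la f^\eps,\cdot\,\ra g^\eps\big)+\eps^{-1}q^\eps
\]
is self-adjoint on its maximal domain in $L_2(\Real)$. For bounded $q$ this is the domain of $H_0=-\frac{d^2}{dx^2}+V$.

Let $\cN$ be the space of \emph{half-bound states}, that is, of bounded solutions of
\[
 Bu:=-u''+\la g,u\ra f+\la f,u\ra g=0\quad\text{on }\Real.
\]
Each $u\in\cN$ is constant near $\pm\infty$, and we denote these constants by $u_\pm$. Let $\cV$ consist of the functions that agree on each of the half-lines $\Real_\pm$ with some element of $\dom H_0$. For $v\in\cV$ put $v_\pm=v(\pm0)$ and $v'_\pm=v'(\pm0)$.

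Denote by $\Lambda$ the space of vectors $(v_-,v_+,v'_-,v'_+)\in\Comp^4$ for which there is $u\in\cN$ such that
\begin{equation}\label{Coupling}
 v_\pm=u_\pm,\qquad \bar w_+v'_+-\bar w_-v'_-=\la w,qu\ra\quad\text{for all }w\in\cN.
\end{equation}
In every case the limit operator will be
\[
 \cH v=-v''+Vv\quad(x\neq0),\qquad \dom\cH=\{v\in\cV\colon (v_-,v_+,v'_-,v'_+)\in\Lambda\}.
\]

To describe $\cH$ explicitly we follow the notation of \cite{G}. Let $f_k=\int x^kf\,dx$ and $g_k=\int x^kg\,dx$. Let $\fpr h$ and $\spr h$ be the first and second antiderivatives of $h$ that vanish near $-\infty$. The function $\rho=g_0f-f_0g$ has zero mean, and we set
\[
 \lambda=\|\fpr\rho\|^2-2\Re(f_0\bar g_0),\qquad a_0=\int_\Real q\,dx.
\]
If $f_0g_0\ne0$, put
\begin{equation}\label{Sigma}
\begin{gathered}
 \sigma=e^{i\gamma}\,\bar g_0\big(\bar f_0\,\spr\rho-\la f,\spr\rho\ra-f_0\big),\\
 \sigma_\pm=\sigma(\pm\infty),\qquad \sigma_*=\la\sigma,q\sigma\ra,
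\end{gathered}
\end{equation}
where $\gamma\in\Real$ is chosen so that $\sigma_+$ is real. If $f_0=g_0=0$, put
\begin{gather*}
 m=\la\fpr f,\fpr g\ra+1,\qquad \pi=\|\fpr f\|\,\|\fpr g\|-|m|,
\end{gather*}
and, if moreover $\pi=0$,
\begin{gather*}
 \omega=e^{i\arg m}\|\fpr g\|\,\spr f-\|\fpr f\|\,\spr g,\\
 \kappa=\omega(+\infty),\qquad a_1=\la 1,q\omega\ra,\qquad a_2=\la\omega,q\omega\ra.
\end{gather*}

\begin{thms}\label{ThmC}
In the following cases \eqref{Coupling} is equivalent to the connected conditions $(v_+,v'_+)^\top=M(v_-,v'_-)^\top$.
\begin{itemize}
\item[A1.] If $f_0=g_0=0$, $\pi=0$ and $a_2\neq\bar\kappa a_1$, then
\[
 M=\frac1{a_2-\bar\kappa a_1}
 \begin{pmatrix}
 |\kappa|^2a_0-2\Re(\bar\kappa a_1)+a_2&|\kappa|^2\\
 a_0a_2-|a_1|^2&a_2
 \end{pmatrix}.
\]
\item[A2.] If $\lambda=0$, $f_0g_0\neq0$ and $\sigma_-\sigma_+\neq0$, then
\[
 M=e^{-i\arg\sigma_-}
 \begin{pmatrix}
 \sigma_+/|\sigma_-|&0\\
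 \sigma_*/(\sigma_+|\sigma_-|)&|\sigma_-|/\sigma_+
 \end{pmatrix}.
\]
\item[A3.] If $f_0=g_0=0$, and either $\pi\neq0$ or $\pi=\kappa=a_1=a_2=0$, then
\[
 M=\begin{pmatrix}1&0\\a_0&1\end{pmatrix}.
\]
\end{itemize}
\end{thms}

Let $\cD_\pm$ and $\cR_\pm(\theta)$ be the operators $-\frac{d^2}{dx^2}+V$ on $\Real_\pm$ with the conditions $v(0)=0$ and $v'(0)=\theta v(0)$, respectively.

\begin{thms}\label{ThmS}
Every triple $(f,g,q)$ not covered by Theorem~\ref{ThmC} falls under one of the following cases, in which the conditions are separated.
\begin{itemize}
\item[B1.] If $f_0=g_0=0$, $\pi=0$, $\kappa\neq0$ and $a_2=\bar\kappa a_1$, then
\[
 \cH=\cR_-(|\kappa|^{-2}a_2-a_0)\oplus\cR_+(|\kappa|^{-2}a_2).
\]
\item[B2.] If $\lambda=0$, $f_0g_0\neq0$, $f_0g_1\neq f_1g_0$ and $\sigma_-\sigma_+=0$, then
\[
 \cH=\begin{cases}
 \cD_-\oplus\cR_+(\sigma_*|\sigma_+|^{-2})&\text{when }\sigma_-=0,\\
 \cR_-(-\sigma_*|\sigma_-|^{-2})\oplus\cD_+&\text{when }\sigma_+=0.
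 \end{cases}
\]
\item[B3.] We have $\cH=\cD_-\oplus\cD_+$ in each of the three subcases
\begin{itemize}
\item[$\circ$] $\lambda\neq0$;
\item[$\circ$] $\lambda=0$, $f_0g_0\neq0$ and $\sigma_-=\sigma_+=0$;
\item[$\circ$] $f_0=g_0=0$, $\pi=\kappa=a_2=0$ and $a_1\neq0$.
\end{itemize}
\end{itemize}
\end{thms}

The half-bound states that correspond in \eqref{Coupling} to the zero vector form the space
\[
 \cN_0=\{u\in\cN\colon u_-=u_+=0,\ \la w,qu\ra=0\text{ for all }w\in\cN\}.
\]
We call the triple $(f,g,q)$ \emph{exceptional} if $\cN_0\neq\{0\}$. We will see that this happens in exactly two situations:
\begin{itemize}
\item[E1.] $f_0=g_0=0$ and $\pi=\kappa=a_1=a_2=0$; then $\cN_0=\Comp\omega$.
\item[E2.] $\lambda=0$, $f_0g_0\neq0$ and $\sigma_-=\sigma_+=\sigma_*=0$; then $\cN_0=\Comp\sigma$.
\end{itemize}

\begin{thms}\label{ThmMain}
The operator $\cH$ is self-adjoint. For every $\zeta\in\Comp\setminus\Real$ the following holds with a constant $C$ independent of $\eps$.

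(i) If $(f,g,q)$ is not exceptional, then
\begin{equation}\label{MainEst}
 \|(H_\eps-\zeta)^{-1}-(\cH-\zeta)^{-1}\|\leq C\eps^{1/2}.
\end{equation}

(ii) If $(f,g,q)$ is exceptional, let $P_\eps$ be the orthogonal projection onto the line $\{u^\eps\colon u\in\cN_0\}$. There are real numbers $\mu_\eps$, independent of $\zeta$ and bounded as $\eps\to0$, such that
\begin{equation}\label{ExcEst}
 \|(H_\eps-\zeta)^{-1}-(\cH-\zeta)^{-1}-(\mu_\eps-\zeta)^{-1}P_\eps\|\leq C\eps^{1/2}.
\end{equation}
In this case $H_\eps\to\cH$ in the strong, but not in the norm, resolvent sense.
\end{thms}

Apart from a misprint in the hypothesis of B2, these statements differ from Theorems 1--3 of \cite{G} in two respects. (We refer to the arXiv version of that paper.) The examples below do not rely on our theorems.

\smallskip
\paragraph{\textit{The constant in $\sigma$.}}
In place of \eqref{Sigma}, the paper \cite{G} has
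\[
 \tilde\sigma=\bar f_0\bar g_0\,\spr\rho-|g_0|^2\la f,\spr f\ra+|f_0|^2\la g,\spr g\ra,
\]
which differs from $e^{-i\gamma}\sigma$ by a constant. When $\tilde\sigma$ is a half-bound state, the two functions coincide by Lemma~\ref{LemmaHBS} and give the same operator. In general they do not. Let $V=q=0$, $f=\mathbf 1_{(-1,0)}$ and $g=3\cdot\mathbf 1_{(0,1)}$. Then $\fpr\rho=3\max(1-|x|,0)$, $\lambda=0$ and $\tilde\sigma=3\spr\rho$. Thus $\tilde\sigma_-=0$ and $\tilde\sigma_+=9$, and the predicted limit is $\cD_-\oplus\cR_+(0)$. This is impossible, because $H_\eps$ commutes with the reflection $x\mapsto-x$. Formula \eqref{Sigma} gives $\sigma=3\spr\rho-\frac92$ and the conditions $v_+=-v_-$, $v'_+=-v'_-$. The discrepancy comes from the proof of \cite[Lemma~3.2]{G}, where the first two rows of a singular $3\times3$ matrix are taken to be proportional.

\smallskip
\paragraph{\textit{Exceptional triples.}}
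In \cite{G}, estimate \eqref{MainEst} is asserted for all triples. Let $V=q=0$, and take nonzero real $\phi,\psi\in C_0^\infty(\Real)$ with $\la\phi,\psi\ra=0$ and $\|\psi'\|^2=2$. The functions $f=\phi+\frac12\psi''$ and $g=\phi-\frac12\psi''$ are linearly independent, and $\la g,\psi\ra=-\la f,\psi\ra=1$. Hence $B\psi=0$ and $H_\eps\psi^\eps=0$. The unit vectors $e_\eps=\psi^\eps/\|\psi^\eps\|$ therefore satisfy $\|(H_\eps-\zeta)^{-1}e_\eps\|=|\zeta|^{-1}$. On the other hand, the resolvent of any point interaction maps $L_2$ boundedly into $L_\infty$, and by duality $L_1$ into $L_2$. Since $e_\eps\to0$ in $L_1$, no point interaction is a norm resolvent limit of $H_\eps$. This example is of type E1 if $\int\phi\,dx=0$ and of type E2 otherwise. In case E1 the gap lies in \cite[Proposition~5.1]{G}: the remainder term denoted there by $\gamma_\eps m(x/\eps)$ is bounded in $L_2$, but not uniformly small.

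\section{Half-Bound States}

\begin{lem}\label{LemmaHBS}
Exactly one of the following alternatives holds:
\begin{itemize}
\item[(i)] $\lambda\neq0$, and $\cN=\{0\}$;
\item[(ii)] $\lambda=0$, $f_0g_0\neq0$, and $\cN=\Comp\sigma$;
\item[(iii)] $f_0=g_0=0$, $\pi\neq0$, and $\cN$ consists of the constants;
\item[(iv)] $f_0=g_0=0$, $\pi=0$, and $\cN$ has the basis $1,\omega$.
\end{itemize}
In case (ii), $\sigma_-=\sigma_+$ if and only if $f_0g_1=f_1g_0$.
\end{lem}

\begin{proof}
The bounded functions with $u''=\alpha f+\beta g$ are $u=c+\alpha\spr f+\beta\spr g$, where $\alpha f_0+\beta g_0=0$. Such a function belongs to $\cN$ if and only if
\begin{equation}\label{AlphaBeta}
 \la f,u\ra-\beta=0,\qquad \la g,u\ra-\alpha=0.
\end{equation}
Note that $\la h,u\ra=-\la\fpr h,u'\ra$ if $h$ has compact support and zero mean.

Suppose $(f_0,g_0)\neq(0,0)$. Then $\rho\neq0$, $(\alpha,\beta)=s(g_0,-f_0)$ for some $s$, and $u=c+s\spr\rho$. The left-hand sides in \eqref{AlphaBeta} satisfy
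\[
 \bar g_0\big(\la f,u\ra-\beta\big)-\bar f_0\big(\la g,u\ra-\alpha\big)
 =\la\rho,u\ra+2s\Re(f_0\bar g_0)=-s\lambda.
\]
If $\lambda\neq0$, then \eqref{AlphaBeta} forces $s=0$ and then $c=0$. If $\lambda=0$, then $2\Re(f_0\bar g_0)=\|\fpr\rho\|^2>0$, so $f_0g_0\neq0$ and the two equations \eqref{AlphaBeta} are equivalent. The first reads $\bar f_0c=-s(\la f,\spr\rho\ra+f_0)$, which means $u\in\Comp\sigma$. The last assertion of the lemma follows from $\spr\rho(+\infty)=-\int x\rho\,dx=f_0g_1-f_1g_0$.

Suppose $f_0=g_0=0$. Then $\lambda=0$, the constant $c$ is free, and \eqref{AlphaBeta} becomes
\[
 \|\fpr f\|^2\alpha+m\beta=0,\qquad \bar m\alpha+\|\fpr g\|^2\beta=0.
\]
The determinant vanishes exactly when $\pi=0$. The solutions are then the multiples of $(e^{i\arg m}\|\fpr g\|,-\|\fpr f\|)$, which gives $\omega$.
\end{proof}

\section{Auxiliary Statements}

We use two textbook facts.
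\begin{itemize}
\item[(W)] A real locally integrable potential that is bounded below near $\pm\infty$ is in the limit point case there. Thus the maximal operator on $\Real$ is self-adjoint, the minimal operator on a half-line has deficiency indices $(1,1)$, and the Wronskian of two functions from its maximal domain tends to zero at infinity \cite[Chapter~9]{T}.
\item[(F)] A bounded finite rank perturbation of a Fredholm operator between Banach spaces is Fredholm, with the same index. A Fredholm operator $T$ has closed range, and so $\operatorname{dist}(x,\ker T)\leq C\|Tx\|$ \cite[Section~IV.5]{K}.
\end{itemize}

Replacing $(f,g,q,\eps)$ by $(\ell^{3/2}f(\ell\,\cdot),\ell^{3/2}g(\ell\,\cdot),\ell q(\ell\,\cdot),\ell\eps)$ with $\ell>0$ changes none of $H_\eps$, $\cH$ and $P_\eps$. We may therefore suppose that $f$, $g$ and $q$ vanish outside $\cI=[-1,1]$. Write $(w,z)=\int_\cI\bar wz\,dt$ and $\|\cdot\|_r$ for the norm in $L_r(\cI)$. Restriction to $\cI$ identifies $\cN$ with the space of solutions of $Bu=0$, $u'(\pm1)=0$, and then $u_\pm=u(\pm1)$. If $w,z\in W_1^2(\cI)$ and $w'(\pm1)=0$, integration by parts gives
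\begin{equation}\label{Green}
 (w,Bz)=(Bw,z)-\bar w(1)z'(1)+\bar w(-1)z'(-1).
\end{equation}

\begin{prop}\label{PropForm}
Any two vectors $(v_\pm,v'_\pm)$ and $(\eta_\pm,\eta'_\pm)$ in $\Lambda$ satisfy
\[
 \bar\eta_+v'_+-\bar\eta'_+v_+=\bar\eta_-v'_--\bar\eta'_-v_-.
\]
\end{prop}

\begin{proof}
Let $u$ and $w$ be the half-bound states that correspond to $v$ and $\eta$ in \eqref{Coupling}. Then $\bar\eta_+v'_+-\bar\eta_-v'_-=\la w,qu\ra=\overline{\la u,qw\ra}=\bar\eta'_+v_+-\bar\eta'_-v_-$.
\end{proof}

Fix a basis $\mathcal B$ of $\cN$. For $z\in W_1^2(\cI)$ and $p=(p_-,p_+)\in\Comp^2$ put
\[
 T(z,p)=\Big(Bz,\ z'(-1),\ z'(1),\ \big\{\bar w_+p_+-\bar w_-p_--(w,qz)\big\}_{w\in\mathcal B}\Big).
\]
This is a bounded operator from $W_1^2(\cI)\times\Comp^2$ to $L_1(\cI)\times\Comp^{2+\dim\cN}$. By the definitions of $\Lambda$ and $\cN_0$, the map
\begin{equation}\label{Trace}
 \ker T\ni(u,p)\mapsto(u_-,u_+,p_-,p_+)
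\end{equation}
has range $\Lambda$ and kernel $\cN_0\times\{0\}$.

\begin{prop}\label{PropT}
There is a constant $C$ such that for every $(z,p)$ some $(u,p^0)\in\ker T$ satisfies $\|z-u\|_\infty+|p-p^0|\leq C\|T(z,p)\|$.
\end{prop}

\begin{proof}
The operator $T$ differs by a finite rank operator from $(z,p)\mapsto(-z'',0)$. The latter has a four-dimensional kernel and the range $L_1(\cI)\times\{0\}$, so it is Fredholm. Apply (F) and the embedding $W_1^2(\cI)\subset C(\cI)$.
\end{proof}

\begin{prop}\label{PropSobolev}
Let $0\leq a\leq1$, and let $y,h\in L_2(\Real)$ satisfy $-y''+(V-\zeta)y=h$ for $|x|>a$. On each of the intervals $(a,2)$ and $(-2,-a)$ the functions $y$ and $y'$ are bounded and H\"older continuous with exponent $\frac12$. The bounds and the H\"older constants are at most $C(\|y\|+\|h\|)$, where $C$ depends only on $V$ and $\zeta$.
\end{prop}

\begin{proof}
The equation bounds the $L_2$-norm of $y''$ on these intervals. Their lengths lie between $1$ and $2$, so the embedding $W_2^2\subset C^{1,1/2}$ holds on them with a uniform constant.
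\end{proof}

\section{Proof of Theorems \ref{ThmC} and \ref{ThmS}}

We write out \eqref{Coupling} for each alternative of Lemma~\ref{LemmaHBS}. If $\cN=\{0\}$, it says $v_\pm=0$, which is the first subcase of B3. If $\cN$ consists of the constants, it says $v_+=v_-$ and $v'_+-v'_-=a_0v_-$, which is the first subcase of A3. In both situations $\cN_0=\{0\}$.

\subsection{The half-bound state $\sigma$}
With $u=c\sigma$, conditions \eqref{Coupling} read
\[
 v_\pm=c\sigma_\pm,\qquad \sigma_+v'_+-\bar\sigma_-v'_-=c\sigma_*.
\]
If $\sigma_-\sigma_+\neq0$, substituting $c=v_-/\sigma_-$ gives A2. By the last assertion of Lemma~\ref{LemmaHBS}, the hypothesis of B2 means that exactly one of $\sigma_\pm$ vanishes. Then $v$ vanishes on that side, the other side determines $c$, and B2 follows. If $\sigma_-=\sigma_+=0$, then $v_\pm=0$, and the choice $c=0$ shows that $v'_\pm$ are arbitrary. This is the second subcase of B3. Clearly $\sigma\in\cN_0$ exactly in case E2.

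\subsection{The half-bound states $1$ and $\omega$}
Since $\omega_-=0$, we have $u=v_-+c\omega$, and \eqref{Coupling} reads
\begin{equation}\label{Three}
 v_+=v_-+\kappa c,\qquad v'_+=v'_-+a_0v_-+a_1c,\qquad \bar\kappa v'_+=\bar a_1v_-+a_2c.
\end{equation}
Eliminating $v'_+$ from the last two equations, we get
\begin{equation}\label{Fourth}
 (a_2-\bar\kappa a_1)c=(\bar\kappa a_0-\bar a_1)v_-+\bar\kappa v'_-.
\end{equation}
This equation can replace the third one in \eqref{Three}, or the second one if $\kappa\neq0$.

If $a_2\neq\bar\kappa a_1$, insert $c$ from \eqref{Fourth} into the first two equations to obtain A1. If $a_2=\bar\kappa a_1$ and $\kappa\neq0$, then $\bar a_1=a_2/\kappa$. Now \eqref{Fourth} becomes $v'_-=(|\kappa|^{-2}a_2-a_0)v_-$, the first equation determines $c$, and the third becomes $v'_+=|\kappa|^{-2}a_2v_+$. This is B1.

There remains the case $\kappa=a_2=0$, in which $v_+=v_-$ and $\bar a_1v_-=0$. If $a_1\neq0$, then $v_\pm=0$ and the second equation only determines $c$; this is the third subcase of B3. If $a_1=0$, we obtain the second subcase of A3. Finally, for the zero vector \eqref{Three} reduces to $\kappa c=a_1c=a_2c=0$, so $\cN_0\neq\{0\}$ exactly in case E1. \qed

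\section{Proof of Theorem \ref{ThmMain}}

The operator $\cH$ is symmetric by (W) and Proposition~\ref{PropForm}. Theorems~\ref{ThmC} and \ref{ThmS} show that $\dim\Lambda=2$. Hence $\cH$ is a two-dimensional symmetric extension of the minimal operator on $\Real\setminus\{0\}$, whose deficiency indices are $(2,2)$, and so it is self-adjoint.

Put $R_\eps=(H_\eps-\zeta)^{-1}$ and $R=(\cH-\zeta)^{-1}$. Each operator in \eqref{MainEst} and \eqref{ExcEst} has norm at most $|\Im\zeta|^{-1}$, so we need only consider small $\eps$. Let $\|h\|\leq1$ and $y=R_\eps h$. The constants in $O(\cdot)$ depend only on $f$, $g$, $q$, $V$ and $\zeta$.

\subsection{Boundary values of the exact solution}
Set $z(t)=y(\eps t)$ for $t\in\cI$, and $p_\pm=y'(\pm\eps)$. The equation $(H_\eps-\zeta)y=h$ gives
\begin{equation}\label{Inner}
 Bz+\eps qz=\eps^2k,\qquad z'(\pm1)=\eps p_\pm,
\end{equation}
where $k=h(\eps\,\cdot)+(\zeta-V(\eps\,\cdot))z$. Since $\|y\|=O(1)$, Proposition~\ref{PropSobolev} with $a=\eps$ and a change of variables show that
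\[
 |z(\pm1)|+|p|=O(1),\qquad \|z\|_2+\|k\|_2=O(\eps^{-1/2}).
\]
By Taylor's formula and \eqref{Inner},
\[
 \|z\|_\infty\leq|z(-1)|+2|z'(-1)|+2\|z''\|_1\leq O(\eps^{-1/2})+2\eps\|q\|_1\|z\|_\infty,
\]
so $\|z\|_\infty=O(\eps^{-1/2})$. Then \eqref{Inner} yields $\|Bz\|_1=O(\eps^{1/2})$ and $z'(\pm1)=O(\eps)$. For $w\in\mathcal B$, formulas \eqref{Green} and \eqref{Inner} give
\[
 \bar w_+p_+-\bar w_-p_--(w,qz)=-\eps(w,k)=O(\eps^{1/2}).
\]
Thus $\|T(z,p)\|=O(\eps^{1/2})$. By Proposition~\ref{PropT} there is $(u,p^0)\in\ker T$ with
\begin{equation}\label{Close}
 \|z-u\|_\infty+|p-p^0|=O(\eps^{1/2}).
\end{equation}
In particular, the vector $(u_\pm,p^0_\pm)$ belongs to $\Lambda$ and is $O(1)$.

\subsection{Estimate outside the support}
Let $\phi$ vanish on $(-\eps,\eps)$, with $\|\phi\|\leq1$, and put $\eta=R^*\phi=(\cH-\bar\zeta)^{-1}\phi$. The Wronskian $W=\bar\eta y'-\bar\eta'y$ satisfies $W'=\bar\phi y-\bar\eta h$ for $|x|>\eps$, and it vanishes at $\pm\infty$ by (W). Therefore
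\[
 \la\phi,y-Rh\ra=\la\phi,y\ra-\la\eta,h\ra=W(-\eps)-W(\eps)-\int_{-\eps}^\eps\bar\eta h\,dx.
\]
Apply Proposition~\ref{PropSobolev} to $\eta$ with $a=0$. It shows that the integral is $O(\eps^{1/2})$ and, together with \eqref{Close}, that
\[
 W(\pm\eps)=\bar\eta_\pm p^0_\pm-\bar\eta'_\pm u_\pm+O(\eps^{1/2}).
\]
The two leading terms are equal by Proposition~\ref{PropForm}. Taking the supremum over $\phi$, we obtain
\begin{equation}\label{Outer}
 \|y-Rh\|_{L_2(|x|>\eps)}=O(\eps^{1/2}).
\end{equation}

\subsection{Estimate on the support}
The map \eqref{Trace} acts between finite-dimensional spaces, has kernel $\cN_0\times\{0\}$, and sends $(u,p^0)$ to a vector that is $O(1)$. Hence $\|u-d\|_\infty=O(1)$ for some $d\in\cN_0$, and by \eqref{Close}
\begin{equation}\label{ZD}
 \|z-d\|_\infty=O(1).
\end{equation}
Thus $y-d^\eps=O(1)$ on $(-\eps,\eps)$. The same is true of $Rh$ by Proposition~\ref{PropSobolev}, and $d^\eps$ vanishes outside this interval. Together with \eqref{Outer} this gives
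\begin{equation}\label{Total}
 \|R_\eps h-Rh-d^\eps\|=O(\eps^{1/2}).
\end{equation}
If the triple is not exceptional, then $d=0$, and part (i) is proved.

\subsection{Exceptional triples}
Let $\cN_0=\Comp\psi$ with $\|\psi\|=1$. Then $d=c\psi$, and it remains to find $c$.

Consider $B$ as an operator from $\{\chi\in W_1^2(\cI)\colon\chi'(\pm1)=0\}$ to $L_1(\cI)$. Between these spaces $-\frac{d^2}{dt^2}$ has one-dimensional kernel and cokernel, so $B$ has index zero by (F). Its range therefore has codimension $\dim\cN$. By \eqref{Green} the range is annihilated by $\cN$, so it is the whole annihilator of $\cN$. As $\psi\in\cN_0$, we can fix $\chi$ with $B\chi=-q\psi$ and $\chi'(\pm1)=0$.

The function $w=\psi+\eps\chi$ satisfies $Bw+\eps qw=\eps^2q\chi$, $w'(\pm1)=0$ and $w(\pm1)=O(\eps)$. Pairing \eqref{Inner} with $w$, using \eqref{Green} and dividing by $\eps^2$, we find
\[
 (\psi,k)=(\chi,qz)+O(1).
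\]
Insert the definition of $k$ and the relation $z=c\psi+O(1)$ from \eqref{ZD}. The result is
\[
 (\mu_\eps-\zeta)\,c=(\psi,h(\eps\,\cdot))+O(1),\qquad
 \mu_\eps:=(\psi,V(\eps\,\cdot)\psi)-(\chi,B\chi).
\]
The numbers $\mu_\eps$ are bounded, and they are real by \eqref{Green}, so $|\mu_\eps-\zeta|\geq|\Im\zeta|$. Since $\|\psi^\eps\|=\eps^{1/2}$ and $P_\eps h=(\psi,h(\eps\,\cdot))\,\psi^\eps$, we conclude that
\[
 \|d^\eps-(\mu_\eps-\zeta)^{-1}P_\eps h\|=O(\eps^{1/2}).
\]
With \eqref{Total} this proves \eqref{ExcEst}. Finally, $\|P_\eps h\|\leq\|h\|_{L_2(-\eps,\eps)}\to0$ for each fixed $h$, whereas $\|P_\eps\|=1$ and $\mu_\eps$ is bounded. Hence $R_\eps\to R$ strongly, but not in norm. \qed

\end{document}
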